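# The Complexity of Spectral Determination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two old questions of spectral graph theory ask which lists of numbers are spectra of graphs, and which graphs are determined by their spectrum. We show that both are computationally intractable. Deciding whether $n$ given integers are the eigenvalues of a graph is NP-complete. Deciding whether a graph is determined by its spectrum is coNP-hard, which answers a question left open by Etesami and Haemers. For connected regular cographs this problem is coNP-complete. Counting cospectral mates is #P-hard, and unless NP = RP, a graph cannot be recovered efficiently from its spectrum even when it is unique. The results hold for the adjacency, Laplacian, signless Laplacian and generalized spectra. For the adjacency matrix, both decision problems stay hard when the eigenvalues are known only to within $n^{-3}$.

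## 1 Introduction and Overview

The Pythagoreans knew that the pitch of a string betrays its length. How much more a vibrating object gives away has been asked ever since, most memorably by Kac, who wondered whether one can hear the shape of a drum [1].

The discrete version of the question is ten years older than Kac's. In Hückel's theory, the energy levels of a hydrocarbon are given by the eigenvalues of the adjacency matrix of its carbon skeleton. Günthard and Primas asked in 1956 whether these numbers determine the graph [2]. They do not always [3], and the question became the *determination problem*: which graphs are determined by their spectrum [4]?

We can also start from the numbers. The *recognition problem* asks whether a given list is the spectrum of any graph at all. For lists of integers, it is closely tied to Harary and Schwenk's question of which graphs have integral spectra [5].

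Both problems have been raised as questions of computational complexity. Etesami and Haemers [6] point out that being determined by the spectrum would be an example of a hard spectral property if it could be shown to be NP-hard, and they leave this open. Kotek, Makowsky and Ravve [7] ask for the complexity of recognizing the values of a graph polynomial, of which the characteristic polynomial is a basic case. To our knowledge, no hardness result was known for either of our two problems.

Our main result on recognition, proved in section 2, is the following.

**Theorem 1.** *Given a list of $n$ integers, deciding whether it is the spectrum of a graph is NP-complete.*

The results on determination are proved in section 3. A *mate* of $G$ is a graph that has the same spectrum as $G$ but is not isomorphic to it.

**Theorem 2.** *Given a graph, deciding whether it is determined by its spectrum is coNP-hard and lies in coAM. For connected regular cographs the problem is coNP-complete.*

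**Theorem 3.** *Given a graph, counting its mates up to isomorphism is #P-hard.*

**Theorem 4.** *Unless NP = RP, no polynomial-time algorithm recovers from its spectrum every integral graph that is determined by its spectrum.*

The hardness does not come from the precision of the data, and it is not special to the adjacency matrix.

**Theorem 5.** *The hardness statements of theorems 1 and 2 hold for weak formulations with error $n^{-3}$ in each eigenvalue.*

**Theorem 6.** *Theorems 1 to 4 also hold for the Laplacian, signless Laplacian and generalized spectra.*

The guiding idea is taken from Bausch and Cubitt's work on divisibility [8]. To show that decomposing a probability distribution is hard, they write down a polynomial whose irreducible factors carry the numbers of a Subset Sum instance. The product can be computed without knowing a solution, but the factors can be grouped into admissible polynomials only if one exists. In their construction for matrix roots, they also add *masks* to the coding part, which absorb all constraints that carry no information.

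We apply this scheme to the characteristic polynomial, whose factors have to be shared out among the components of a graph. A component will accept the coding eigenvalues $a$, $b$ and $t-k$, where $k$ is its degree, precisely when $a+b=t$. A mask made of the eigenvalues $0,-1,-2$ makes the total spectrum independent of the grouping. Since the entries of an adjacency matrix cannot be tuned, most of the work goes into finding such components and excluding all other graphs.

Each of the two parts below begins with an account of earlier work. A standard fact about satisfiability is proved in the appendix.

## 2 Recognition of Graph Spectra

### 2.1 Introduction

The power sums of a graph spectrum count closed walks, and the Perron–Frobenius theorem restricts its largest entry. These and similar necessary conditions are far from sufficient; see [9] for background.

The closest earlier hardness result concerns matrices with arbitrary nonnegative real entries. Borobia and Canogar [10] reduce Partition to the recognition of their spectra. They repeat the Perron root to force a splitting into blocks, a device that we also use. Their reduction does not apply to graphs: it needs eigenvalues exponentially larger than the dimension, and freely adjustable entries.

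We collect the tools in section 2.2 and define the problems in section 2.3. The reductions occupy sections 2.4 to 2.6 and are assembled in theorem 21.

### 2.2 Preliminaries

#### 2.2.1 Regular Graphs

All graphs are finite and simple.

**Definition 7.** The *spectrum* of a graph is the list of eigenvalues of its adjacency matrix $A$, with multiplicities. The graph is *integral* if they are all integers. The *restricted* eigenvalues of a regular graph are those of $A$ on the orthogonal complement of the all-ones vector $\mathbf 1$. Two real lists of equal length are *$\epsilon$-close* if their entries can be matched with differences at most $\epsilon$. In that case matching them in sorted order does so.

The *join* $F\vee F'$ is the disjoint union of two nonempty graphs $F$ and $F'$, together with all edges between them. *Cographs* are the graphs obtained from single vertices by disjoint unions and complements.

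The next lemma is standard.

**Lemma 8.** *Let $X$ be $k$-regular on $v$ vertices.*

1. *All eigenvalues lie in $[-k,k]$, the multiplicity of $k$ is the number of components, and no eigenvalue lies in $(k-v^{-2},k)$.*
2. *The complement $\overline X$ has degree $v-1-k$. Its restricted eigenvalues are $-1-\lambda$, where $\lambda$ runs over those of $X$. In particular $v\ge k-\lambda$ for each such $\lambda$.*
3. *The spectrum satisfies $\sum\lambda^3\ge0$ and $\sum(\lambda+1)(k-\lambda)=0$.*
4. *A join $F\vee F'$ is $k$-regular if and only if $F$ and $F'$ are regular, of some degrees $a$ and $b$, and have $k-b$ and $k-a$ vertices respectively. Its spectrum then consists of $k$, $a+b-k$, and the restricted eigenvalues of $F$ and $F'$.*

*Proof.* The first two claims of (1) follow from the Perron–Frobenius theorem. For the third, let $\lambda<k$ have a unit eigenvector $x$ supported on one component. Some entry has modulus at least $v^{-1/2}$, and another has the opposite sign. Applying Cauchy–Schwarz along a path between them gives
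$$k-\lambda=\sum_{ij\in E(X)}(x_i-x_j)^2\ge v^{-2}.$$

Part (2) holds because $\overline X$ has adjacency matrix $\mathbf 1\mathbf 1^{\mathrm T}-I-A$. The sums in (3) are $\operatorname{tr}A^3$ and $\operatorname{tr}\big((A+I)(kI-A)\big)=kv-kv$.

The first claim of (4) is a count of degrees. Restricted eigenvectors of $F$ and $F'$, extended by zero, remain eigenvectors of the join. On vectors that are constant on both parts, $A$ acts as $\left(\begin{smallmatrix}a&k-a\\k-b&b\end{smallmatrix}\right)$, with eigenvalues $k$ and $a+b-k$. ∎

Regularity can be read off from an approximate spectrum.

**Lemma 9.** *Let $\Lambda$ be a list of $n\ge3$ integers with $\max|\lambda|=k<n$ and $\sum\lambda^2=kn$. Every graph whose spectrum is $n^{-3}$-close to $\Lambda$ is $k$-regular.*

*Proof.* The squares of matched entries differ by at most $2n^{-2}$. So the degree sum $\operatorname{tr}A^2$ is within $2/n$ of $kn$, and hence equal to it. The degrees $d_i$ then satisfy
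$$\sum_i(d_i-k)^2=\|A\mathbf 1\|^2-k^2n\le n\big((k+n^{-3})^2-k^2\big)<1.\qquad∎$$

#### 2.2.2 Graphs with Least Eigenvalue −2

For even $c\ge2$, let $H_c$ be the *cocktail party graph* of degree $c$, that is, $K_{c+2}$ with a perfect matching removed. Writing multiplicities as exponents, we have
$$\operatorname{spec}K_{c+1}=\{c,\ (-1)^{c}\},\qquad \operatorname{spec}H_c=\{c,\ 0^{c/2+1},\ (-2)^{c/2}\}.\tag{1}$$

We will use two classical results. The first is due to Cameron, Goethals, Seidel and Shult [11]; see also [12, §3.12]. The second is due to Kumar, Rao and Singhi [13].

**Theorem 10.**

1. *A connected regular graph with more than 28 vertices and least eigenvalue at least $-2$ is a line graph or a cocktail party graph.*
2. *A graph with least eigenvalue below $-2$ has an induced subgraph on at most 10 vertices with least eigenvalue below $-2$.*

### 2.3 Computational Questions

**Definition 11 (Graph Spectrum).**
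**Instance.** A list $\Lambda$ of $n$ integers, with repetitions written out.
**Question.** Is there a graph with spectrum $\Lambda$?

**Definition 12 (Exact Cover).**
**Instance.** A nonempty finite family $(Z_s)_{s\in I}$ of finite sets, each of size at least two, with union $U$.
**Question.** Is there a $J\subseteq I$ such that each element of $U$ lies in $Z_s$ for exactly one $s\in J$?

**Definition 13 (Pairing).**
**Instance.** A set $S$ of $2m$ positive integers and a multiset $T$ of $m$ positive integers with the same total, all in unary.
**Question.** Can $S$ be partitioned into pairs whose sums form the multiset $T$?

We call a Pairing instance *normalized* if $m\ge2$, all numbers in $S$ and $T$ are multiples of 4, $\min S\ge28$, and $\max S\le\frac43\min S$.

Our chain of reductions is
$$\text{3SAT}\ \longrightarrow\ \text{Exact Cover}\ \longrightarrow\ \text{Pairing}\ \longrightarrow\ \text{Graph Spectrum}.$$
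Every arrow preserves the number of solutions, where graphs are counted up to isomorphism. The first arrow is lemma 27.

**Lemma 14.** *Graph Spectrum is in NP.*

*Proof.* A witness is a graph on $n$ vertices. We compute its characteristic polynomial and compare it with $\prod_{\lambda\in\Lambda}(x-\lambda)$. ∎

### 2.4 Reduction of Exact Cover to Pairing

Pairing is a variant of Numerical Matching with Target Sums, which is strongly NP-complete [14]. We need distinct numbers and an exact correspondence between solutions, so we give a direct reduction.

**Lemma 15.** *From an Exact Cover instance one can compute, in polynomial time, a normalized Pairing instance whose solutions are in bijection with the exact covers. The solution belonging to a given cover can be computed in polynomial time.*

*Proof.* We first work in the free abelian group with basis $u_e$ ($e\in U$) and $y_s$ ($s\in I$).

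For $Z_s=\{e_1,\dots,e_p\}$, consider the closed walk from $0$ with the $3p$ steps
$$u_{e_1},\dots,u_{e_p},\quad u_{e_1},\dots,u_{e_p},\quad -2u_{e_1},\dots,-2u_{e_p}.$$
Call its positions $h_{s,i}$, where $i\in\mathbb Z/3p\mathbb Z$. Put $m=3\sum_s|Z_s|$ and
$$S_0=\{\pm(y_s+h_{s,i})\}_{s,i}.$$
Let $T_0$ consist of $u_e,u_e,-2u_e$ for each $e\in U$, together with $m-3|U|\ge0$ zeros.

Consider a sum of $j$ cyclically consecutive steps of one walk. An element that occurs in exactly one or two of these steps has a nonzero coefficient in the sum. For $2\le j\le3p-2$ there are at least two such elements. For $j=3p-1$ the sum has the form $-u_e$ or $2u_e$.

Hence the positions of each walk are distinct, and $h_{s,i'}-h_{s,i}$ belongs to $T_0$ only if $i'\in\{i,i+1\}$. In particular $|S_0|=2m$. Both $S_0$ and $T_0$ have total zero.

The sum of a pair in a solution has no $y$-component. So a solution pairs $-(y_s+h_{s,i})$ with $y_s+h_{s,\sigma_s(i)}$, where $\sigma_s$ is a permutation with $\sigma_s(i)\in\{i,i+1\}$. If $\sigma_s$ moves $i$, it must also move $i+1$. It is therefore the identity or the full rotation.

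The identity produces only zero sums. The rotation produces $u_e,u_e,-2u_e$ for each $e\in Z_s$. Thus the sums form $T_0$ if and only if the indices of the rotated walks form an exact cover.

It remains to pass to integers. Let $V=S_0\cup(S_0+S_0)\cup T_0$. We construct a homomorphism $\psi$ to $\mathbb Z$ that is injective on $V$, choosing its values on the basis vectors one at a time. Each nonzero difference of two elements of $V$ forbids at most one value, at the moment when its last nonzero coordinate is treated. So a value in $\{0,\dots,|V|^2\}$ is always available.

Since $|V|=O(m^2)$ and the elements of $V$ have $\ell^1$-norm $O(m)$, the number $W=\max_V|\psi|$ satisfies $1\le W=O(m^5)$. Set
$$S=4\psi(S_0)+32W,\qquad T=4\psi(T_0)+64W.$$
By injectivity, this instance has the same solutions as $(S_0,T_0)$. Both totals equal $64Wm$, and $S\subseteq[28W,36W]$, so it is normalized. ∎

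### 2.5 Reduction of Pairing to Graph Spectrum

Fix a normalized instance $(S,T)$. Below, sums over $c$ run over $S$ and sums over $t$ run over $T$. Let $R$ be the least integer larger than $m$ and all numbers in $S$ and $T$, so that $R\ge29$. Put
$$k=R^6,\qquad n=\sum_c(k-c)=\sum_t(2k-t).$$
Note that $2k+2\le n\le2Rk$. For $c\in S$ define
$$N_c=\Big\lfloor\frac{k-R}{c+1}\Big\rfloor,\qquad r_c=k-(c+1)N_c .$$
Then $N_c\ge R^5-1$ and $R\le r_c<2R$.

**Coding part.** The list $\Lambda$ contains

- the number $k$, with multiplicity $m$;
- the number $t-k$, once for each member $t$ of the multiset $T$;
- each $c\in S$, with multiplicity $N_c-1$.

**Mask.** The remaining entries of $\Lambda$ are $-2$, $-1$ and $0$, with multiplicities
$$\mu_{-2}=\frac12\Big(\sum_c c(r_c+c)-\sum_t t^2\Big),\qquad \mu_{-1}=\sum_c cN_c-2\mu_{-2},\qquad \mu_0=\mu_{-2}+\sum_c(r_c-c).$$

The following holds whether or not the instance has a solution.

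**Lemma 16.** *The three multiplicities are nonnegative integers, and $\mu_{-2}\le3R^3$. The list $\Lambda$ has $n$ entries, with $\sum\lambda=0$ and $\sum\lambda^2=kn$.*

*Proof.* Integrality holds because all $c$ and $t$ are even. From $\sum t^2\le R\sum t=R\sum c\le\sum cr_c$ we get $\mu_{-2}\ge0$. Also $\mu_{-2}\le\frac12\cdot2m\cdot R\cdot3R\le 3R^3$. The bounds on $N_c$ and $r_c$ now give $\mu_{-1},\mu_0\ge0$.

The number of entries is $\sum_c(N_c+cN_c+r_c-c)=n$. Their sum is
$$\sum_t t+\sum_c c(N_c-1)-\sum_c cN_c=0.$$
The sum of their squares is
$$
\begin{aligned}
&2mk^2-2k\sum_t t+\sum_t t^2+\sum_c c^2(N_c-1)+\sum_c cN_c+2\mu_{-2}\\
&\qquad=2mk^2-2k\sum_c c+\sum_c c\big((c+1)N_c+r_c\big)=kn.\qquad∎
\end{aligned}
$$

For $c,b\in S$, let $F(c,b)$ be the disjoint union of $r_c-b$ copies of $H_c$ and $N_c-(r_c-b)$ copies of $K_{c+1}$. It is $c$-regular, with $N_c$ components and $k-b$ vertices. The point of mixing the two kinds of component is that the number of vertices can depend on $b$ while the multiplicity of the eigenvalue $c$ does not.

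For a solution $\pi$ of the Pairing instance, put
$$G_\pi=\bigsqcup_{\{a,b\}\in\pi}\big(F(a,b)\vee F(b,a)\big).$$

**Lemma 17.** *Each $G_\pi$ is a $k$-regular cograph with spectrum $\Lambda$. Different solutions give nonisomorphic graphs.*

*Proof.* Complete graphs and cocktail party graphs are cographs, and hence so is $G_\pi$. By lemma 8(4) and equation (1), $G_\pi$ is $k$-regular, and its spectrum consists of the coding part together with copies of $-2$, $-1$ and $0$.

Write $c^*$ for the partner of $c$ in $\pi$. Then $\sum c^*=\sum c$ and $\sum cc^*=\sum t^2-\sum c^2$. So the three multiplicities are
$$\sum_c(r_c-c^*)\frac c2=\mu_{-2},\qquad \sum_c(N_c-r_c+c^*)\,c=\mu_{-1},\qquad \sum_c(r_c-c^*)\Big(\frac c2+1\Big)=\mu_0 .$$

Each $F(c,b)$ is disconnected, so its complement is connected. The complement of the component $F(a,b)\vee F(b,a)$ therefore has exactly two components, of orders $k-b$ and $k-a$. This recovers $\pi$ from $G_\pi$. ∎

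### 2.6 Handling the Unwanted Graphs

We now show that no other graph has spectrum $\Lambda$, even approximately. Throughout this section $\epsilon=n^{-3}$, and $G$ is an arbitrary graph whose spectrum is $\epsilon$-close to $\Lambda$.

Fix a matching between the two lists. Call an eigenvalue of $G$ *top* if it is matched with $k$, *deep* if it is matched with some $t-k$, and *small* otherwise. Deep eigenvalues are at most $R-k$, and small ones have modulus at most $R$.

**Lemma 18.** *The graph $G$ is $k$-regular and has one component for each member $t$ of $T$. This component is a join of two regular graphs whose degrees add up to $t$.*

*Proof.* Lemmas 9 and 16 show that $G$ is $k$-regular. By lemma 8(1), all top eigenvalues equal $k$, so $G$ has $m$ components.

A component with two or more deep eigenvalues would have
$$\sum\lambda^3\le k^3-2(k-R)^3+nR^3\le-\tfrac12k^3+2R^4k<0,$$
contrary to lemma 8(3). There are $m$ deep eigenvalues, so each component has exactly one.

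Let $X$ be a component with $v$ vertices, whose deep eigenvalue $\theta$ is matched with $t-k$. Lemma 8(2) gives $v\ge k-\theta\ge2k-t-\epsilon$, and thus $v\ge2k-t$. These lower bounds add up to $n$, so all of them are attained.

Consequently $\overline X$ has degree $k-t-1$, and it has the restricted eigenvalue $-1-\theta\ge k-t-1-\epsilon$. By lemma 8(1), this eigenvalue equals the degree, and $\overline X$ is disconnected. So $X$ is a join. By lemma 8(4), its two parts are regular, and their degrees add up to $2k-v=t$. ∎

We call the $2m$ parts of these joins the *halves* of $G$. They have degree less than $R$, and their restricted eigenvalues are exactly the small eigenvalues of $G$.

**Lemma 19.** *The degrees of the halves are the elements of $S$, each occurring once. The components of $G$ therefore define a solution $\pi$ of the Pairing instance.*

*Proof.* To a restricted eigenvalue $\lambda$ of a half of degree $a$, assign the weight $(\lambda+1)(a-\lambda)$. By lemma 8(3), the weights add up to zero.

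Since $0\le a-\lambda\le2R$, a weight can be negative only if $\lambda$ is matched with $-2$ or $-1$. It is then at least $-2R(1+\epsilon)$ or $-2R\epsilon$, respectively. The negative weights thus have total modulus at most
$$2R\mu_{-2}+2Rn\epsilon\le6R^4+1.$$

Suppose that some $c\in S$ is not the degree of a half. An eigenvalue matched with $c$ lies in a half of degree at least $c-\epsilon$, and hence of degree at least $c+1$. Its weight is at least $c(1-\epsilon)\ge1$. There are $N_c-1\ge R^5-2>6R^4+1$ such eigenvalues, a contradiction.

So all $2m$ elements of $S$ occur among the $2m$ degrees. The last claim follows from lemma 18. ∎

This already suffices for theorem 1. To control the number of graphs, we must also identify the halves.

**Lemma 20.** *With $\pi$ as in lemma 19, $G$ is isomorphic to $G_\pi$.*

*Proof.* Let $X$ be a component of the half of degree $c$. Its eigenvalues lie within $\epsilon$ of $S\cup\{0,-1,-2\}$. We claim that $X$ is $K_{c+1}$ or $H_c$.

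First, $X$ has no eigenvalue below $-2$. Otherwise, by theorem 10(2) and interlacing, some graph $Z$ on at most 10 vertices would have an eigenvalue in $[-2-\epsilon,-2)$. The product of the nonzero eigenvalues of $A(Z)+2I$ is a nonzero integer. Yet its modulus would be at most $11^9\epsilon<1$, since $n>29^6$.

As $X$ has at least $c+1\ge29$ vertices, theorem 10(1) shows that it is $H_c$ or the line graph of a connected graph $Y$. Assume the latter. Let $B$ be the vertex–edge incidence matrix of $Y$, and $D(Y)$ its diagonal degree matrix. Then
$$B^{\mathrm T}B=A(X)+2I,\qquad Q:=BB^{\mathrm T}=D(Y)+A(Y).$$
Every eigenvalue of $Q$ is therefore within $\epsilon$ of the set
$$\Omega=\{0,1,2\}\cup(S+2).$$
The degrees at the two ends of any edge of $Y$ add up to $c+2$. Since $Y$ is connected, there are two cases.

*Case 1: $Y$ is regular of degree $a=c/2+1$.* All elements of $S$ are at least $3c/4$. So every eigenvalue of $A(Y)=Q-aI$ has modulus at least $c/4$. But the mean square of these eigenvalues is $a$, and $a<(c/4)^2$ for $c\ge28$. This case cannot occur.

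*Case 2: $Y$ is bipartite, with constant degrees $a$ and $b$ on its two sides.* Let $p$ be the size of the smaller side. Taking a singular value decomposition of $M$ in
$$Q=\begin{pmatrix}aI&M\\M^{\mathrm T}&bI\end{pmatrix}$$
splits off $p$ blocks of size $2\times2$, each of trace $a+b=c+2$.

The two eigenvalues of such a block round to elements of $\Omega$ with sum $c+2$. Apart from $0$ and $1$, all elements of $\Omega$ are congruent to $2$ modulo 4, as is $c+2>2$. So the two elements must be $0$ and $c+2$. Hence $X$ has at least $p$ eigenvalues within $\epsilon$ of $c$. By lemma 8(1), $p=1$. Then $Y$ is a star and $X=K_{c+1}$, which proves the claim.

By equation (1), the only positive eigenvalue of a half is now its degree. As the degrees are distinct, the half of degree $c$ has $c$ as a restricted eigenvalue exactly $N_c-1$ times. It thus has $N_c$ components. By lemma 8(4) it has $k-c^*$ vertices, where $c^*$ is the partner of $c$. So exactly $r_c-c^*$ of its components are copies of $H_c$, and the half is $F(c,c^*)$. ∎

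### 2.7 Complete Embedding and Bit Complexity

Passing to complements makes the graphs connected.

**Theorem 21.** *From an Exact Cover instance one can compute, in polynomial time, a list $\Gamma$ of $n$ integers of modulus less than $n$, with the following properties.*

1. *The exact covers are in bijection with the isomorphism classes of graphs with spectrum $\Gamma$. The graph belonging to a given cover can be computed in polynomial time.*
2. *All these graphs are connected regular cographs.*
3. *Every graph whose spectrum is $n^{-3}$-close to $\Gamma$ has spectrum exactly $\Gamma$.*
4. *With $d=\max\Gamma$, the entries of $\Gamma$ have sum $0$ and sum of squares $dn$.*

*Proof.* Apply lemma 15 and construct $\Lambda$ as in section 2.5. To obtain $\Gamma$, replace one copy of $k$ by $d=n-1-k$, and every other entry $\lambda$ by $-1-\lambda$. As $n\ge2k+2$, all entries have modulus at most $d$. By lemma 16, their sum is $d-(n-1)+k=0$, and their sum of squares is
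$$d^2+n+kn-(k+1)^2=dn.$$
This is (4).

Let the spectrum of a graph be $n^{-3}$-close to $\Gamma$. By lemma 9 the graph is $d$-regular. By lemma 8(2), the spectrum of its complement is $n^{-3}$-close to $\Lambda$. So by lemma 20 the graph is isomorphic to some $\overline{G_\pi}$.

Conversely, lemmas 17 and 8(2) show that the graphs $\overline{G_\pi}$ are pairwise nonisomorphic regular cographs with spectrum $\Gamma$. They are connected, because $G_\pi$ has $m\ge2$ components.

Finally, $m$ is three times the total size of the given sets, $R=O(m^5)$, and $n\le2mR^6=O(m^{31})$. The list and the graphs are given by explicit formulas, so they can be written down in polynomial time. ∎

*Proof of theorem 1.* Combine lemma 27, theorem 21(1) and lemma 14. ∎

Expanding $\prod_{\gamma\in\Gamma}(x-\gamma)$ shows that it is also NP-complete to recognize characteristic polynomials of graphs from their lists of coefficients.

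## 3 Spectral Determination

### 3.1 Introduction

Mates are often easy to produce. Schwenk showed that almost every tree has one [15], and Godsil and McKay gave a switching operation that constructs many more [16].

Proving that a graph has no mate is much harder. It is conjectured that almost all graphs are determined by their spectrum, but even an exponential lower bound on their number was obtained only recently, by Koval and Kwan [17]. For the *generalized spectrum*, which consists of the spectra of a graph and of its complement, Wang found an arithmetic sufficient condition [18].

On the complexity side, Etesami and Haemers [6] construct an NP-hard graph property that depends only on the spectrum. We show that determination itself is such a property, under Turing reductions.

### 3.2 Computational Problems

**Definition 22 (Determination).**
**Instance.** A graph $G$.
**Question.** Is every graph with the spectrum of $G$ isomorphic to $G$?

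When we restrict $G$ to a class of graphs, the competing graphs remain arbitrary. In the two weak problems below, either answer is allowed if neither condition holds.

**Definition 23 (Weak Determination).**
**Instance.** A graph $G$ on $n$ vertices.
**Question.** Return Yes if every graph whose spectrum is $n^{-3}$-close to that of $G$ is isomorphic to $G$. Return No if $G$ has a mate.

**Definition 24 (Weak Graph Spectrum).**
**Instance.** A list $\Lambda$ of $n$ rational numbers.
**Question.** Return Yes if some graph has spectrum $\Lambda$. Return No if no graph has a spectrum $n^{-3}$-close to $\Lambda$.

### 3.3 Exact Determination

A reduction to Determination must output a graph, so it needs to know one solution in advance. We plant one.

**Lemma 25.** *From a 3SAT formula $\varphi$ one can compute, in polynomial time, a connected regular integral cograph $G_\varphi$ whose mates, up to isomorphism, are in bijection with the satisfying assignments of $\varphi$. If $G_\varphi$ has $n$ vertices, every graph with an $n^{-3}$-close spectrum has the same spectrum as $G_\varphi$.*

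*Proof.* Take the Exact Cover instance of lemma 27, and add the whole universe $U$ as one further set. This creates exactly one new exact cover, consisting of the new set alone. Apply theorem 21, and let $G_\varphi$ be the graph belonging to that cover. ∎

*Proof of theorem 2.* The graph $G_\varphi$ is determined by its spectrum if and only if $\varphi$ is unsatisfiable. This gives coNP-hardness, already for connected regular cographs.

As noted in [6], a witness for a No answer consists of a graph $G'$ with the spectrum of $G$, together with evidence that $G'\not\cong G$. Cographs can be recognized, and tested for isomorphism, in polynomial time [19]. So if $G$ is a cograph, $G'$ alone is a witness, and the restricted problem is in coNP.

In general, the prover sends $G'$, the verifier compares characteristic polynomials, and the two run the constant-round interactive proof for graph nonisomorphism. Languages with constant-round interactive proofs lie in AM; see [20, ch. 8] for both facts. Hence Determination is in coAM. ∎

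The same argument shows that Determination is coNP-complete on all graphs if graph nonisomorphism is in NP.

### 3.4 Counting and Reconstruction

*Proof of theorem 3.* Counting the satisfying assignments of a 3SAT formula is #P-complete [20, ch. 17]. By lemma 25, their number is the number of mates of $G_\varphi$. ∎

*Proof of theorem 4.* Valiant and Vazirani [21] showed that NP = RP if some polynomial-time algorithm accepts all formulas with exactly one satisfying assignment and rejects all unsatisfiable ones. The usual conversion to 3SAT preserves the number of satisfying assignments, so it suffices to treat 3SAT formulas.

Given $\varphi$, compute $\Gamma$ by lemma 27 and theorem 21, without planting a cover. Run the supposed recovery algorithm on $\Gamma$ for its allotted time, and accept if it outputs a graph with spectrum $\Gamma$.

If $\varphi$ has exactly one satisfying assignment, then $\Gamma$ is the spectrum of exactly one graph, and we accept. If $\varphi$ is unsatisfiable, no graph has spectrum $\Gamma$, and we reject. ∎

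### 3.5 Weak Formulations

*Proof of theorem 5.* By theorem 21(3), the list $\Gamma$ is either the spectrum of a graph or not $n^{-3}$-close to any such spectrum. So Weak Graph Spectrum is NP-hard. By the last statement of lemma 25, $G_\varphi$ always meets one of the two conditions in definition 23. So Weak Determination is coNP-hard. ∎

### 3.6 Other Graph Matrices

Let $D$ be the diagonal matrix of degrees. The Laplacian of a graph is $D-A$, and its signless Laplacian is $D+A$. It is well known that these matrices detect regularity [4]. We need the following form of this fact.

**Lemma 26.** *Let $\Gamma$ and $d$ be as in theorem 21, and fix a sign. A graph has adjacency spectrum $\Gamma$ if and only if its matrix $D\pm A$ has spectrum $d\pm\Gamma$.*

*Proof.* The two conditions are equivalent for $d$-regular graphs, and the first implies $d$-regularity by lemma 9. Assume the second. By theorem 21(4), the traces of $D\pm A$ and of its square give
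$$\sum_i d_i=dn,\qquad \sum_i(d_i^2+d_i)=d^2n+dn.$$
Hence $\sum_i(d_i-d)^2=0$, and the graph is again $d$-regular. ∎

*Proof of theorem 6.* By lemma 26, the integer lists $d-\Gamma$ and $d+\Gamma$ single out the same graphs, as Laplacian and signless Laplacian spectra, that $\Gamma$ does as an adjacency spectrum. So does the pair $(\Gamma,\Lambda)$ as a generalized spectrum, by lemma 8(2). All the reductions therefore carry over. The upper bounds use only that characteristic polynomials can be computed in polynomial time. ∎

## 4 Conclusion

In section 2 we built lists of integers whose realizations as graph spectra correspond one-to-one to the satisfying assignments of a given formula. Recognizing graph spectra is therefore NP-complete.

In section 3 we planted one realization and deduced that it is coNP-hard to decide whether a graph is determined by its spectrum. Unless NP = coNP, no system of short, efficiently checkable certificates can cover all such graphs. This holds already for regular cographs, where isomorphism is easy.

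Our graphs have large degree, and the proofs say nothing about trees or graphs of bounded degree. They also do not cover the normalized Laplacian, Seidel or distance matrices. We have not shown that Determination lies in coNP for all graphs.

## 5 Appendix

### 5.1 NP-Toolbox

The following fact is standard. We include a proof to match the conventions of definition 12.

**Lemma 27.** *From a 3SAT formula one can compute, in polynomial time, an Exact Cover instance whose exact covers are in bijection with the satisfying assignments.*

*Proof.* We may assume that there is at least one clause and that no clause is empty. The universe consists of the variables $x$, the clauses $C$, and the pairs $(C,x)$ with $x$ occurring in $C$. We take the following sets:

- for each variable $x$, the set $\{x\}$, standing for *false*;
- for each variable $x$, the set consisting of $x$ and all pairs $(C,x)$, standing for *true*;
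- for each clause $C$ and each assignment $\alpha$ of its variables that satisfies it, the set $\{C\}\cup\{(C,x):\alpha(x)=\text{false}\}$.

An exact cover chooses one value for each variable and one satisfying local assignment for each clause. The pair $(C,x)$ is covered exactly once if and only if the two choices agree on $x$. This gives the bijection.

Finally, replace every element by two copies, so that all sets have size at least two. ∎

## 6 Literature

[1] M. Kac, Can one hear the shape of a drum?, *Amer. Math. Monthly* 73 (1966).

[2] Hs. H. Günthard, H. Primas, Zusammenhang von Graphentheorie und MO-Theorie von Molekeln mit Systemen konjugierter Bindungen, *Helv. Chim. Acta* 39 (1956).

[3] L. Collatz, U. Sinogowitz, Spektren endlicher Grafen, *Abh. Math. Sem. Univ. Hamburg* 21 (1957).

[4] E. R. van Dam, W. H. Haemers, Which graphs are determined by their spectrum?, *Linear Algebra Appl.* 373 (2003).

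[5] F. Harary, A. J. Schwenk, Which graphs have integral spectra?, in *Graphs and Combinatorics*, Lecture Notes in Math. 406, Springer, 1974.

[6] O. Etesami, W. H. Haemers, On NP-hard graph properties characterized by the spectrum, arXiv:1912.07061.

[7] T. Kotek, J. A. Makowsky, E. V. Ravve, On sequences of polynomials arising from graph invariants, arXiv:1701.08564.

[8] J. Bausch, T. Cubitt, The complexity of divisibility, *Linear Algebra Appl.* 504 (2016), arXiv:1411.7380.

[9] A. E. Brouwer, W. H. Haemers, *Spectra of Graphs*, Springer, 2012.

[10] A. Borobia, R. Canogar, The real nonnegative inverse eigenvalue problem is NP-hard, *Linear Algebra Appl.* 522 (2017), arXiv:1608.00931.

[11] P. J. Cameron, J. M. Goethals, J. J. Seidel, E. E. Shult, Line graphs, root systems, and elliptic geometry, *J. Algebra* 43 (1976).

[12] A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

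[13] V. Kumar, S. B. Rao, N. M. Singhi, Graphs with eigenvalues at least −2, *Linear Algebra Appl.* 46 (1982).

[14] M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.

[15] A. J. Schwenk, Almost all trees are cospectral, in *New Directions in the Theory of Graphs*, Academic Press, 1973.

[16] C. D. Godsil, B. D. McKay, Constructing cospectral graphs, *Aequationes Math.* 25 (1982).

[17] I. Koval, M. Kwan, Exponentially many graphs are determined by their spectrum, *Q. J. Math.* 75 (2024).

[18] W. Wang, A simple arithmetic criterion for graphs being determined by their generalized spectra, *J. Combin. Theory Ser. B* 122 (2017).

[19] D. G. Corneil, H. Lerchs, L. Stewart Burlingham, Complement reducible graphs, *Discrete Appl. Math.* 3 (1981).

[20] S. Arora, B. Barak, *Computational Complexity: A Modern Approach*, Cambridge University Press, 2009.

[21] L. G. Valiant, V. V. Vazirani, NP is as easy as detecting unique solutions, *Theoret. Comput. Sci.* 47 (1986).
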